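\documentclass[aps,pre,groupedaddress]{revtex4}
\usepackage{amsfonts,amssymb,amsmath,amsbsy}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bs}{\boldsymbol{\sigma}}

\begin{document}

\title{Optimal overlap of the Sourlas code system beyond Shannon's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best decoding overlap of Sourlas codes at rates above the channel
capacity is studied, with no restriction on the interaction graph, the
degrees or the message length. For the binary symmetric channel, the
entropy at the Nishimori temperature is proved to be at most a
noise-dependent constant times the mean number of wrongly decoded message
bits. The logarithmic factor of Fano's inequality is therefore absent for
every linear encoder. This determines the smallest achievable bit error
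rate within a factor of five at all code rates and flip rates, and the
factor tends to one in the weak noise limit. Past the critical noise level
the optimal overlap falls linearly, whereas for unrestricted codes it
leaves unity with zero slope. It is also proved that Sourlas codes can
approach Shannon's limit on the overlap if and only if the rate is at most
the capacity or is equal to one. The derivations are rigorous and involve
no replica symmetry assumption.
\end{abstract}

\maketitle

\section{Introduction}

A message sent through a noisy channel is often useful even when a small
fraction of its bits is decoded wrongly. Shannon's theory \cite{Shannon}
covers this situation as well as the error-free one. For the binary
symmetric channel (BSC) with flip rate $p$, errors can be made to vanish up
to the code rate $R_c=1-H_2(p)$, where $H_2$ is the binary entropy in bits.
At a rate $R>R_c$ the smallest possible fraction $D$ of wrong bits is given
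by
\begin{equation}\label{Shannon}
 H_2(D)=1-R_c/R ,\qquad 0<D<1/2 .
\end{equation}
Shannon's limit on the overlap between the message and its estimate is thus
$m_{\rm Sh}=1-2D$ for $R>R_c$ and $m_{\rm Sh}=1$ otherwise. The standard
scheme that reaches it starts with a nonlinear compression of the message
\cite{Shannon,Huber}.

In a Sourlas code \cite{Sourlas} each transmitted bit is a product of
message spins, so that decoding becomes a many-body spin glass problem. If
the products may be chosen freely, this class is exactly that of binary
linear encoders. The overlap of a given code is maximized by the marginal
posterior maximizer (MPM), which reads the signs of the local
magnetizations at the Nishimori temperature \cite{Rujan,Nishimori}.

Replica calculations showed that Sourlas codes of finite rate with $K$-body
interactions saturate the bound $R_c$ as $K\to\infty$ \cite{Kaba,Vicente}.
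Huang and Zhou \cite{HZ} recovered this result by the cavity method and
followed the overlap of regular and irregular codes to flip rates beyond
the critical one. They raised the problem of constructing an optimal code,
and asked under what conditions an irregular code reaches the capacity.
The mutual information of random ensembles with prescribed degrees has
since been established rigorously \cite{Montanari,CKPZ,CHLMPP}, and
threshold saturation has been proved for spatially coupled ensembles
\cite{Kumar}. These works treat given ensembles. They leave open how large
the overlap can be above $R_c$ when the construction itself is optimized.

Whether linearity costs anything when errors are tolerated is an old
question, studied by Ancheta \cite{Ancheta} and Massey \cite{Massey}. On
the erasure channel it can be treated by counting ranks \cite{RP}. Wu
\cite{Wu} recently solved Massey's problem on linear compression. For the
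BSC, his theorem bounds the posterior entropy by the errors on the
\emph{transmitted} bits. The overlap, however, counts errors on the
\emph{message} bits. One wrong message bit of degree $C$ may spoil $C$
transmitted bits, so the resulting bound on the overlap disappears at large
connectivity, which is where $R_c$ is approached. The recent entropy
inequality of Ref.~\cite{HKMU} compares different channels for one code and
does not involve the choice of message bits. To our knowledge,
Eq.~(\ref{Shannon}) has remained the best bound on the overlap valid for
all linear encoders with $R_c<R<1$.

In this paper the entropy is bounded by the errors on the message bits,
with a constant independent of the code. It follows that the optimal
overlap $m^*$ of Sourlas codes obeys
\begin{equation}\label{intro}
 \frac15\,\frac{2p}{H_2(p)}\Bigl(1-\frac{R_c}{R}\Bigr)\le 1-m^*\le
 \frac{2p}{H_2(p)}\Bigl(1-\frac{R_c}{R}\Bigr),\qquad R_c\le R\le1 ,
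\end{equation}
and that $1/5$ can be replaced by $1-o(1)$ as $p\to0$. The upper bound is
the familiar time-sharing value. The lower bound is new, and it exceeds
Shannon's by an unbounded factor as $R$ approaches $R_c$. We also prove that
$m^*<m_{\rm Sh}$ throughout $R_c<R<1$. The method is to estimate in two
ways the response of the system to a change of one coupling. Isoperimetric
inequalities for the channel noise have been applied to linear codes by
Tillich and Z\'emor \cite{TZ}, and a second observation of a code symbol
has been used as a probe by Reeves and Pfister \cite{Reeves}. Both ideas
enter below.

Section~\ref{sec_model} defines the model. The entropy inequalities are
derived in Sec.~\ref{sec_CI} and applied to the overlap in
Sec.~\ref{sec_result}. Section~\ref{sec_Con} summarizes the results and
states what remains open.

\section{Model}
\label{sec_model}

The message $\bxi$ is uniform on $\{\pm1\}^N$. A code consists of $M$
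arbitrary subsets $\partial a\subseteq\{1,\dots,N\}$, called function
nodes, and its rate is $N/M$. The products
$\xi_{\partial a}=\prod_{i\in\partial a}\xi_i$ are flipped independently
with probability $p\in(0,1/2)$ and received as $J_a$. We use the notation
\begin{equation}
 q=1-p,\qquad \ell=2\beta=\ln\frac qp,\qquad \theta=1-2p=\tanh\beta .
\end{equation}
Entropies $H$ and mutual informations $I$ are in natural units, and
\begin{equation}\label{chi}
 h(x)=H_2(x)\ln2,\qquad
 \chi(x)=\ln2-h\Bigl(\frac{1-x}2\Bigr)=\sum_{j\ge1}\frac{x^{2j}}{2j(2j-1)} .
\end{equation}
The posterior distribution of the message is the Gibbs measure
\begin{equation}\label{Gibbs}
 P(\bs|\bJ)=\frac1{Z(\bJ)}\exp\Bigl(\beta\sum_aJ_a\sigma_{\partial a}\Bigr),
\end{equation}
and its mean entropy is $S=H(\bxi|\bJ)$.

Let $\epsilon_i$ be the error probability of the MPM estimator for bit $i$.
The measure (\ref{Gibbs}) has full support, so $0<\epsilon_i\le1/2$. The
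overlap is
\begin{equation}
 m=1-2\bar\epsilon,\qquad \bar\epsilon=\frac1N\sum_i\epsilon_i .
\end{equation}
We define $m^*(R,p)$ as the supremum of $m$ over all codes, of any length,
with $N/M\ge R$. Each such code satisfies
\begin{equation}\label{Fano}
 \Bigl(1-\frac{R_c}R\Bigr)\ln2\le\frac SN\le h(\bar\epsilon).
\end{equation}
The first inequality follows from $I(\bxi;\bJ)\le M\chi(\theta)$, and the
second is Fano's. Together they give $m^*\le m_{\rm Sh}$. It is the second
one that will be improved.

Two standard facts are used repeatedly \cite{Nishimori}. After the gauge
transformation $\sigma_i\to\sigma_i\xi_i$, $J_a\to J_a\xi_{\partial a}$,
the true message has all spins $+1$ and the couplings are independent, with
$P(J_a=-1)=p$. Next, take any product of message bits and any set of
observations. Let $w$ be the posterior probability of the wrong value of
the product, and let $\pi=\min(w,1-w)$. By Bayes' rule,
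\begin{equation}\label{Nishi}
 \text{given $\pi$,}\quad w=1-\pi\ \text{with probability $\pi$, and}\quad
 w=\pi\ \text{otherwise}.
\end{equation}
Hence the optimal error probability is $\E\pi$, and a posterior sample is
wrong with probability $\E w=2\E[\pi(1-\pi)]\le2\E\pi$. Here $\E$ denotes
the disorder average.

\section{Cavity Inequalities}
\label{sec_CI}

In this section we prove that every code satisfies
\begin{subequations}\label{main}
\begin{align}
 S&\le(1+\kappa)\sum_i\epsilon_i,\qquad
 \kappa=\frac{\sqrt2\,\ell^2}{\sqrt{\ln\cosh(\ell/2)\,\ln\cosh\ell}},
 \label{mainA}\\
 S&\le(\ell+1+40\ln\ell)\sum_i\epsilon_i\qquad\text{if }\ell\ge8,
 \label{mainB}\\
 S&\le N\bigl[h(\bar\epsilon)-g_p(\bar\epsilon)\bigr]\qquad
 \text{if }\bar\epsilon<p ,\label{mainC}
\end{align}
\end{subequations}
where $g_p$ is a continuous positive function on $(0,p)$ that does not
depend on the code.

For a function $f$ of the gauged couplings, let
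$\Delta_af=f|_{J_a=1}-f|_{J_a=-1}$ and
\begin{equation}
 |\nabla f|^2=\sum_a(\Delta_af)^2,\qquad \mathcal E(f)=pq\,\E|\nabla f|^2 .
\end{equation}
For $\Phi>0$ put $\Ent\Phi=\E[\Phi\ln\Phi]-\E\Phi\ln\E\Phi$, and let
$\Ent_a\Phi$ be the same expression with the averages taken over $J_a$
only. We quote the subadditivity of entropy for product measures and the
two-point logarithmic Sobolev inequality \cite{DSC,BLM}:
\begin{equation}\label{LSI}
 \Ent\Phi\le\sum_a\E\Ent_a\Phi,\qquad
 \Ent_a(f^2)\le\frac\ell\theta\,pq\,(\Delta_af)^2 .
\end{equation}
We also need the elementary bounds
\begin{equation}\label{lc}
 \frac{x^2}{2+|x|}\le\sqrt{1+x^2}-1\le\ln\cosh x\le\frac{x^2}2 ,
\end{equation}
the last two of which follow by integrating
$x/\sqrt{1+x^2}\le\tanh x\le x$ for $x\ge0$. Concavity of $\tanh$ on $x>0$
gives $\ln\cosh x\ge\frac12x\tanh x$, so that $x^{-2}\ln\cosh x$ decreases
there.

\subsection{Clamped systems}
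\label{subsec:clamp}

Label the bits so that $\epsilon_1\ge\dots\ge\epsilon_N$. The numbers
\begin{equation}
 \Lambda_i=\ln\frac e{2\epsilon_i}\ge1
\end{equation}
are then nondecreasing. In \emph{system $n$} the spins $j>n$ are clamped at
their true values $\bxi_{>n}$. We denote its partition function by $Z_n$
and its thermal average by $\langle\cdot\rangle_n$. By the chain rule its
mean entropy is
\begin{equation}
 S_n=\sum_{i\le n}s_i,\qquad s_i=H(\xi_i|\bJ,\bxi_{>i}),\qquad S_N=S .
\end{equation}
Clamping supplies extra information, so the optimal error probability of a
free bit $i$ is at most $\epsilon_i$ in every system.

Draw a configuration $\bs$ from system $n$. In gauged variables the joint
probability of $(\bJ,\bs)$ is
\begin{equation}
 \frac{\exp\bigl[\beta\sum_aJ_a(1+\sigma_{\partial a})\bigr]}
 {(2\cosh\beta)^M\,Z_n(\bJ)} .
\end{equation}
For fixed $\bs$, both the numerator and $Z_n$ are unchanged when every
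$J_a$ is replaced by $J_a\sigma_{\partial a}$. Given $\bs$, a coupling with
$\sigma_{\partial a}=-1$ is therefore unbiased. Its relative entropy with
respect to the channel distribution is $-\ln(2\sqrt{pq})=\ln\cosh\beta$.
Relative entropy with respect to a product measure is at least the sum of
the relative entropies of the marginals. Thus
\begin{equation}
 I(\bJ;\bs)\ge W_n\ln\cosh\beta,\qquad
 W_n=\sum_aP(\sigma_{\partial a}=-1)
 =\frac12\sum_a\E\bigl[1-\langle\sigma_{\partial a}\rangle_n^2\bigr],
\end{equation}
where the last equality is due to Eq.~(\ref{Nishi}). On the other hand,
$S_n+I(\bJ;\bs)=H(\bs)\le\sum_{i\le n}H(\sigma_i)$. We have
$P(\sigma_i=-1)\le2\epsilon_i$ and $h(x)\le x\ln(e/x)$, and the latter
function increases on $[0,1]$. Hence
\begin{equation}\label{budget0}
 S_n+W_n\ln\cosh\beta\le2\sum_{i\le n}\epsilon_i\Lambda_i .
\end{equation}

To distribute $W_n$ among the bits, suppose that $\xi_{\partial a}$ is sent
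once more and received as $J'_a$. By Eq.~(\ref{chi}) and
$1-x^{2j}\le j(1-x^2)$,
\begin{equation}\label{second}
\begin{split}
 I(\bxi_{\le n};J'_a|\bJ,\bxi_{>n})
 &=\E\bigl[\chi(\theta)-\chi(\theta\langle\sigma_{\partial a}\rangle_n)\bigr]\\
 &\le\sum_{j\ge1}\frac{\theta^{2j}}{2(2j-1)}\,
 \E\bigl[1-\langle\sigma_{\partial a}\rangle_n^2\bigr]
 =\frac{\theta\beta}2\,\E\bigl[1-\langle\sigma_{\partial a}\rangle_n^2\bigr].
\end{split}
\end{equation}
Define the response of bit $i$ by
\begin{equation}
 \Gamma_i=\sum_aI(\xi_i;J'_a|\bJ,\bxi_{>i}).
\end{equation}
Summing Eq.~(\ref{second}) over $a$ and using the chain rule gives
$\sum_{i\le n}\Gamma_i\le\theta\beta W_n$. Equation~(\ref{budget0}) then
yields, for every $n$,
\begin{equation}\label{budget1}
 \sum_{i\le n}(s_i+\rho\Gamma_i)\le2\sum_{i\le n}\epsilon_i\Lambda_i,\qquad
 \rho=\frac{\ln\cosh\beta}{\beta\tanh\beta}\ge\frac12 .
\end{equation}
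The weights $1/\Lambda_i$ are positive and nonincreasing. Summation by
parts therefore gives
\begin{equation}\label{budget}
 \sum_{i=1}^N\frac{s_i+\rho\Gamma_i}{\Lambda_i}\le2\sum_{i=1}^N\epsilon_i .
\end{equation}
This bounds the total response. We show next that a bit whose entropy is
large compared with its error probability must have a large response.

\subsection{Removing one function node}
\label{subsec:cavity}

Fix a bit $i$ and work in system $i$, omitting the index $i$ when no
confusion can arise. In gauged variables, let $w$ be the Gibbs probability
of $\sigma_i=-1$, let $\pi=\min(w,1-w)$, and put
\begin{equation}
 F=-\ln(1-w)>0 .
\end{equation}
Thus $F/\beta$ is the free energy shift caused by clamping spin $i$, and
\begin{equation}
 \E F=s,\qquad \E\pi\le\epsilon .
\end{equation}
For a function node $a$, let $F^+$, $F^-$ and $F^0$ be the values of $F$ at
$J_a=1,-1$ and $0$, with all other couplings fixed. The last one is the
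cavity value. The derivative of $F$ with respect to $J_a$ is $\beta$ times
a difference of two thermal averages of $\sigma_{\partial a}$. Consequently
\begin{equation}\label{Lip}
 |F^\pm-F^0|\le\ell,\qquad |\Delta_aF|\le2\ell .
\end{equation}

The second transmission replaces $J_a$ by $J_a+J'_a$ and changes $F$ to
some $F'$. The information gained about $\xi_i$ is $\E(F-F')$. Moreover
$e^{F'-F}$ is the ratio of the old to the new posterior probability of the
true value of $\xi_i$. Averaging it first over the new posterior shows that
$\E e^{F'-F}=1$. It follows that
\begin{equation}
 I(\xi_i;J'_a|\bJ,\bxi_{>i})=\E\,\psi(F'-F),\qquad \psi(x)=e^x-1-x\ge0 .
\end{equation}
We keep only the two outcomes with $J'_a=-J_a$. Each has probability $pq$
and removes the node $a$, so
\begin{equation}\label{GammaG}
 \Gamma\ge pq\sum_a\E G_a,\qquad G_a=\psi(F^0-F^+)+\psi(F^0-F^-).
\end{equation}
As a function of $F^0$, the quantity $G_a$ is smallest at
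$e^{-F^0}=(e^{-F^+}+e^{-F^-})/2$. Together with Eq.~(\ref{lc}), this gives
\begin{equation}\label{Glow}
 G_a\ge2\ln\cosh\frac{\Delta_aF}2\ge\frac{(\Delta_aF)^2}{4+|\Delta_aF|}.
\end{equation}
Since $x^{-2}\ln\cosh x$ decreases and $|\Delta_aF|\le2\ell$, the first of
these inequalities implies
\begin{equation}\label{Dirichlet}
 \Gamma\ge\frac{\ln\cosh\ell}{2\ell^2}\,\mathcal E(F).
\end{equation}

\subsection{Entropy bound at any noise level}
\label{subsec:any}

Equation~(\ref{LSI}) gives $\Ent(F^2)\le(\ell/\theta)\mathcal E(F)$. Using
Eq.~(\ref{Dirichlet}) and $\rho=2\ln\cosh(\ell/2)/(\theta\ell)$, we obtain
\begin{equation}\label{GammaEnt}
 \rho\Gamma\ge\frac2{\kappa^2}\Ent(F^2).
\end{equation}
Note that $\kappa^2\ge32$ by Eq.~(\ref{lc}). Write $s=(1+x)\epsilon$. We
claim that
\begin{equation}\label{claim}
 \frac{\kappa^2}2s+\Ent(F^2)\ge\Lambda\epsilon\,(2\kappa x-\kappa^2).
\end{equation}

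The left-hand side is nonnegative, so we may assume
$x>\kappa/2\ge2\sqrt2$. Let $V=\E F^2$. Equation~(\ref{Nishi}) gives
$V\ge\E[\pi\ln^2\pi]$. By the Cauchy--Schwarz inequality,
\begin{equation}
 s=\E h(\pi)\le\E\pi+\E\bigl[\pi\ln(1/\pi)\bigr]\le\epsilon+\sqrt{\epsilon V}.
\end{equation}
Hence $V\ge\epsilon x^2$. Since $(1+1/x)^2<2$, this also gives
$V/s^2\ge1/(2\epsilon)$. Jensen's inequality for the probability measure
with density $F^2/V$ shows that $\E[F^2\ln(1/F)]\le V\ln(s/V)$. Therefore
\begin{equation}
 \Ent(F^2)\ge V\ln\frac V{s^2}\ge(\Lambda-1)\,\epsilon x^2
 \ge(\Lambda-1)\,\epsilon\,(2\kappa x-\kappa^2).
\end{equation}
Because $\kappa\ge4$, we also have $\kappa^2s/2\ge2\kappa\epsilon x$.
Adding the two bounds proves Eq.~(\ref{claim}).

Equations (\ref{GammaEnt}) and (\ref{claim}) show that every bit satisfies
\begin{equation}
 \frac{s_i+\rho\Gamma_i}{\Lambda_i}\ge\frac4\kappa(s_i-\epsilon_i)-2\epsilon_i .
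\end{equation}
Substitution into Eq.~(\ref{budget}) gives
$\sum_i(s_i-\epsilon_i)\le\kappa\sum_i\epsilon_i$, which is
Eq.~(\ref{mainA}).

\subsection{Weak noise limit}
\label{subsec:weak}

As $p\to0$ one has $1+\kappa\sim2\ell$, while a single uncoded bit has
$S/\epsilon=h(p)/p\sim\ell$. To remove the factor two we keep the
exponential growth of $\psi$. Assume $\ell\ge8$, so that $\theta>1/2$ and
$\ln\ell>2$, and introduce the increasing function
\begin{equation}
 \phi(F)=\begin{cases}(F/\ell)^2,&0<F\le\ell,\\ 1+F-\ell,&F>\ell .\end{cases}
\end{equation}
We first prove that, for all values of the other couplings,
\begin{equation}\label{local}
 \Ent_a\phi(F)\le10\,pq\,G_a\ln\ell .
\end{equation}
Let $u=\min(F^+,F^-)$, $v=\max(F^+,F^-)$ and $\delta=v-u\le2\ell$. There
are three cases.

(i) Suppose $v\le\ell$. Equations (\ref{LSI}) and (\ref{Glow}) give
\begin{equation}
 \Ent_a\phi(F)\le\frac{pq\,\delta^2}{\theta\ell}
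 \le\frac{4+\ell}{\theta\ell}\,pq\,G_a\le3pq\,G_a .
\end{equation}

(ii) Suppose $v>\ell$ and $u\ge1$. By Jensen's inequality, $\Ent_a\Phi$ is
at most the covariance of $\Phi$ and $\ln\Phi$ over $J_a$. On $[1,\infty)$
the slope of $\phi$ is at most $1$ and that of $\ln\phi$ is at most $2$.
In addition $\phi(v)/\phi(u)\le1+2\ell^3\le\ell^4$. Thus
\begin{equation}
 \Ent_a\phi(F)\le pq\,\delta\min(2\delta,4\ln\ell)
 \le pq\,(8+4\ln\ell)\frac{\delta^2}{4+\delta}\le8pq\,G_a\ln\ell .
\end{equation}

(iii) Suppose $v=\ell+y$ with $y>0$, and $u<1$. Then $\delta\ge\ell-1$, and
Eq.~(\ref{Glow}) gives $G_a\ge\ell/2\ge4$. By Eq.~(\ref{Lip}) we have
$y-1\le F^0-u\le\ell$, so that
\begin{equation}
 e^{y-1}\le\psi(F^0-u)+1+\ell\le G_a+1+\ell .
\end{equation}
Maximization over $y$ shows that $\ell y-e^{y-1}\le\ell\ln\ell$. Applying
Eq.~(\ref{LSI}) to $f=\sqrt{\phi(F)}$, we find
\begin{equation}
 \Ent_a\phi(F)\le2pq\,\ell(1+y)\le2pq\,(G_a+1+2\ell+\ell\ln\ell)
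 \le2pq\,G_a\Bigl(\frac{21}4+2\ln\ell\Bigr).
\end{equation}
This is at most $10\,pq\,G_a\ln\ell$, which completes the proof of
Eq.~(\ref{local}).

From Eqs.~(\ref{LSI}), (\ref{GammaG}) and (\ref{local}) we get
$\Ent\phi(F)\le10\,\Gamma\ln\ell$. For a lower bound we use the Gibbs
variational inequality $\Ent\Phi\ge\E[\Phi Y]-\E\Phi\,\ln\E e^Y$, with
$Y=\mathbb I(F>\ell)\ln(1/\epsilon)$ and $\mathbb I$ the indicator
function. The event $F>\ell$ implies $w>1/2$, so by Eq.~(\ref{Nishi}) its
probability is at most $\epsilon$. Hence $\E e^Y\le2$. Put
$X=\E\max(F-\ell,0)\le s$. Since $\max(F-\ell,0)\le\phi(F)\le F$,
\begin{equation}
 \Ent\phi(F)\ge X\ln\frac1\epsilon-s\ln2\ge X\Lambda-s .
\end{equation}
As $\rho\ge1/2$, it follows that
$X_i\le20\ln\ell\,(s_i+\rho\Gamma_i)/\Lambda_i$. Equation~(\ref{budget})
then gives $\sum_iX_i\le40\ln\ell\sum_i\epsilon_i$. Finally, by
Eq.~(\ref{Nishi}),
\begin{equation}
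 s-X=\E\min(F,\ell)\le\E\bigl[\pi\ell-(1-\pi)\ln(1-\pi)\bigr]
 \le(\ell+1)\epsilon .
\end{equation}
Summing over the bits proves Eq.~(\ref{mainB}).

\subsection{Strict form of Fano's inequality}
\label{subsec:strict}

Near equality in Fano's inequality would require $\pi\approx\bar\epsilon$
for almost all bits and noise realizations. When $\bar\epsilon<p$, the
local field would then take two opposite values, too far apart to be
connected by flipping one coupling. We now show that this is incompatible
with a bounded response. The estimate is of the type introduced by
Talagrand \cite{Talagrand}, with an edge of the cube charged to either
endpoint as in Ref.~\cite{KMS}. We derive it by the semigroup method of
Ledoux \cite{Ledoux}.

Let $U$ be the event $\pi\ge p$, and let $r=P(U)$. Define $f=0$ for
$w\le p$, $f=1$ for $w\ge q$, and $f=(w-p)/\theta$ in between. Since
$w=1-e^{-F}$ with $F>0$, we have $\mathcal E(f)\le\mathcal E(F)/\theta^2$.
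The argument leading to Eq.~(\ref{Lip}) also shows that $L=\ln[(1-w)/w]$
satisfies $|\Delta_aL|\le2\ell$. Outside $U$ one has $|L|>\ell$. Thus
$\Delta_af\ne0$ is possible only if $U$ occurs for at least one of the two
values of $J_a$. Each value has probability at least $p$, so any function
$Y$ of the couplings satisfies
\begin{equation}\label{charge}
 \E|\Delta_af\,\Delta_aY|\le\frac1p\,
 \E\bigl[\mathbb I(U)\,|\Delta_af\,\Delta_aY|\bigr].
\end{equation}

Let $T_tf(\bJ)$ be the mean of $f$ after each coupling has been
independently resampled with probability $1-e^{-t}$. Choose
$Y=\int_0^\infty(T_tf-\E f)\,dt$. The generator of $T_t$ is
$\sum_a(\E_a-1)$, where $\E_a$ averages over $J_a$. Hence
$f-\E f=\sum_a(Y-\E_aY)$ and
\begin{equation}\label{varid}
 \Var f=pq\sum_a\E[\Delta_af\,\Delta_aY].
\end{equation}
For fixed $\bJ$ the resampled couplings are independent. By concavity, the
probability $\nu_a$ that the $a$th one equals $-1$ obeys
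$\nu_a(1-\nu_a)\ge(1-e^{-t})pq$. Bessel's inequality for these independent
variables, together with $0\le f\le1$, gives
\begin{equation}
 \sum_a\nu_a(1-\nu_a)\,(T_t\Delta_af)^2\le T_t(f^2)-(T_tf)^2\le\frac14 .
\end{equation}
Since $\Delta_aT_tf=e^{-t}T_t\Delta_af$, we obtain the pointwise bound
\begin{equation}
 |\nabla Y|\le\int_0^\infty\frac{e^{-t}\,dt}{2\sqrt{pq(1-e^{-t})}}
 =\frac1{\sqrt{pq}} .
\end{equation}
Equations (\ref{charge}) and (\ref{varid}) and the Cauchy--Schwarz
inequality now give
\begin{equation}\label{varup}
 \Var f\le\frac{\sqrt{pq}}p\,\E\bigl[\mathbb I(U)|\nabla f|\bigr]
 \le\frac{\sqrt{r\,\mathcal E(F)}}{p\theta}.
\end{equation}
In the other direction, Eq.~(\ref{Nishi}) gives $P(w<p)\ge(1-r)/2$ and
$\E\pi-r/2\le P(w>q)\le1/2$. Therefore
\begin{equation}\label{varlow}
 \Var f\ge P(w<p)\,P(w>q)\ge\frac{\E\pi-r}2 .
\end{equation}

Let $\bar\pi\le\bar\epsilon$ and $\bar r$ be the averages of $\E\pi_i$ and
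$r_i$ over the bits. Equation~(\ref{budget1}) with
$2\epsilon_i\Lambda_i\le1$ gives $\sum_i\Gamma_i\le2N$. By
Eqs.~(\ref{lc}) and (\ref{Dirichlet}), the average of $\mathcal E(F_i)$ is
then at most $4(2+\ell)$. Averaging Eqs.~(\ref{varup}) and (\ref{varlow})
over $i$, we find
\begin{equation}\label{rbar}
 \bar\pi\le B\sqrt{\bar r},\qquad B=1+\frac{4\sqrt{2+\ell}}{p\theta}.
\end{equation}
In terms of the binary relative entropy
$d(x\|y)=x\ln\frac xy+(1-x)\ln\frac{1-x}{1-y}$ one has the identity
\begin{equation}
 h(\pi)=h(\bar\epsilon)-h'(\bar\epsilon)(\bar\epsilon-\pi)-d(\pi\|\bar\epsilon).
\end{equation}
Averaged over the disorder and the bits, its left-hand side is $S/N$. If
$\bar\epsilon<p$, then $d(\pi\|\bar\epsilon)\ge d(p\|\bar\epsilon)$ on $U$.
Using Eq.~(\ref{rbar}), we arrive at Eq.~(\ref{mainC}) with
\begin{equation}
 g_p(x)=\min_{0\le y\le x}\Bigl[h'(x)(x-y)+\frac{d(p\|x)}{B^2}\,y^2\Bigr].
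\end{equation}
This function is continuous and positive for $0<x<p$.

\section{Results and Discussions}
\label{sec_result}

\subsection{Optimal overlap}

Let $A(p)$ be $1+\kappa$, or the constant of Eq.~(\ref{mainB}) when the
latter applies and is smaller. We compare it with the value for an uncoded
bit,
\begin{equation}
 \frac{h(p)}p=\ell+(1+e^\ell)\ln(1+e^{-\ell}).
\end{equation}
This expression equals $2\ln2$ at $\ell=0$, and its derivative is
$e^\ell\ln(1+e^{-\ell})\ge\ln2$. By Eq.~(\ref{lc}),
$\kappa^2\le4(\ell+2)(\ell+4)\le(5.7+3\ell)^2$. Hence
\begin{equation}
 A(p)\le6.7+3\ell\le5(2+\ell)\ln2\le5\,\frac{h(p)}p .
\end{equation}
Since also $h(p)/p\ge\ell+1$, the ratio $\eta(p)=h(p)/[pA(p)]$ satisfies
\begin{equation}\label{eta}
 \eta(p)\ge\frac15\quad\text{for all }p,\qquad
 \eta(p)\ge1-\frac{40\ln\ell}\ell\quad\text{for }\ell\ge8 .
\end{equation}

For the converse, Eqs.~(\ref{Fano}), (\ref{mainA}) and (\ref{mainB}) show
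that every code of rate at least $R$ has
\begin{equation}\label{converse}
 1-m\ge\frac{2\ln2}{A(p)}\Bigl(1-\frac{R_c}R\Bigr).
\end{equation}

A matching code is obtained by time sharing, as in Ref.~\cite{Massey}. By
Elias' theorem \cite{Elias}, linear codes of any rate $R_1<R_c$ can have
arbitrarily small block error probability on the BSC. Protect a fraction
$1-x$ of the message by such a code, and send each remaining bit through
one function node with $K=1$. This irregular code has
$M/N=x+(1-x)/R_1$, and $\bar\epsilon$ is arbitrarily close to $xp$. For
$R_c\le R\le1$ the rate constraint can be met with $x$ arbitrarily close to
$(1-R_c/R)/H_2(p)$. Independent copies of a fixed block give arbitrarily
long codes of finite connectivity with the same performance. We conclude
that
\begin{equation}\label{result}
 \eta(p)\,\frac{2p}{H_2(p)}\Bigl(1-\frac{R_c}R\Bigr)\le1-m^*(R,p)\le
 \frac{2p}{H_2(p)}\Bigl(1-\frac{R_c}R\Bigr),\qquad R_c\le R\le1 .
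\end{equation}
With Eq.~(\ref{eta}) this proves Eq.~(\ref{intro}). No choice of degrees
or of graph reduces the bit error rate of time sharing by more than a
factor of five. As $p\to0$ the ratio of the two bounds tends to one,
uniformly in $R$, so time sharing is asymptotically optimal.

For $R\le R_c$ the same construction gives $m^*=1$. The range $R\ge1$ is
covered by a rank argument in the manner of Ancheta \cite{Ancheta,Massey},
which we include for completeness. If $\xi_i$ is not a product of
transmitted bits, some set of spins containing $i$ can be flipped without
changing the codeword. The overlap $m_i=1-2\epsilon_i$ of that bit then
vanishes. By linear independence, at most $M$ of the $m_i$ are nonzero.
Fano's inequality and the independence of the message bits give
\begin{equation}
 \sum_i\chi(m_i)\le\sum_iI(\xi_i;\bJ)\le I(\bxi;\bJ)\le M\chi(\theta).
\end{equation}
Since $\chi$ is convex and increasing on $[0,1]$ with $\chi(0)=0$, this
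implies $\sum_im_i\le M\theta$. Sending $M$ of the bits uncoded attains
the bound, so
\begin{equation}\label{highrate}
 m^*(R,p)=\frac{1-2p}R,\qquad R\ge1 .
\end{equation}

\subsection{Attainability of Shannon's limit}

For $R_c<R<1$ the solution of Eq.~(\ref{Shannon}) lies in $(0,p)$. Suppose
that a sequence of codes of rate at least $R$ had $\bar\epsilon\to D$.
Equations (\ref{Fano}) and (\ref{mainC}) would give
$h(D)\le h(D)-g_p(D)$ in the limit, which is impossible. Thus
$m^*<m_{\rm Sh}$ in this range. For $R\ge1$, Shannon's limit is defined by
$\chi(m_{\rm Sh})=\chi(\theta)/R$. By strict convexity of $\chi$, it agrees
with Eq.~(\ref{highrate}) only at $R=1$. For every $0<p<1/2$ we have
therefore proved that
\begin{equation}\label{iff}
 m^*(R,p)=m_{\rm Sh}(R,p)\quad\Longleftrightarrow\quad
 R\le R_c\ \text{ or }\ R=1 .
\end{equation}

The relative loss diverges at the threshold. Equation~(\ref{converse})
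reads $1-m^*\ge2h(D)/A(p)$, and so
\begin{equation}
 \frac{1-m^*}{1-m_{\rm Sh}}\ge\frac{\ln(1/D)}{A(p)}\longrightarrow\infty
 \qquad\text{as }R\downarrow R_c .
\end{equation}

As an example we take the rate $R=1/2$ studied in Ref.~\cite{HZ}, for which
the critical flip rate is $p_c\simeq0.110028$. At this point
$\ell\simeq2.090$, $1+\kappa\simeq8.60$ and $h(p_c)/p_c\simeq3.150$. To
first order in $p-p_c$ one has $(1-R_c/R)\ln2=2\ell(p-p_c)$.
Equation~(\ref{result}) then gives
\begin{equation}
 0.97\,(p-p_c)\le1-m^*\le2.66\,(p-p_c)
\end{equation}
for all sufficiently small $p-p_c>0$. In contrast,
$1-m_{\rm Sh}\sim4\ell(p-p_c)/\ln[1/(p-p_c)]$. The optimal overlap of
Sourlas codes thus has a corner at $p_c$, while Shannon's curve has a
horizontal tangent.

The lower bound on $1-m$ holds for every decoder that uses only the
received couplings, since none does better than the MPM estimator. This
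includes warning propagation and the evanescent field algorithm of
Ref.~\cite{HZ}. An iteration started with an initial bias toward the true
message uses additional information and is not covered. If all $K$ are
even, the bound should be applied after one spin has been clamped to remove
the global flip symmetry.

\section{Conclusions and Future Perspectives}
\label{sec_Con}

We have shown that the entropy of any Sourlas code on the BSC is at most
$5h(p)/p$ times the mean number of wrongly decoded message bits. The known
saturation of Shannon's bound at infinite $K$ is thereby extended to an
estimate of the optimal overlap in the whole $(R,p)$ plane. The optimal bit
error rate is known exactly for $R\le R_c$ and for $R\ge1$, within a factor
of five in between, and to leading order for weak noise. Shannon's limit is
approached only in the cases listed in Eq.~(\ref{iff}). At all other rates
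a nonlinear encoder is necessary.

The entropy bound also carries over to the Gaussian channel with
signal-to-noise ratio $\gamma$. Repeat every function node $k$ times and
take $\beta=\sqrt{\gamma/k}$. As $k\to\infty$, the summed gauged coupling
$\beta\sum J$ of each node converges in distribution to a Gaussian variable
with mean and variance $\gamma$. For a fixed code, $S$ and $\epsilon_i$ are
averages of bounded continuous functions of these $M$ variables. Since
$\kappa\to4\sqrt2$, Eq.~(\ref{mainA}) becomes
$S\le(1+4\sqrt2)\sum_i\epsilon_i$ for every $\gamma$.

We have not determined the exact value of $m^*$ at fixed $p$ for
$R_c<R<1$. Our constants are not optimized, and Eq.~(\ref{mainB}) is useful
only asymptotically. The factor five in the entropy bound cannot simply be
replaced by one. A bit repeated three times has $S=\ln2-O(\theta^2)$ and
$\epsilon=1/2-3\theta/4+O(\theta^3)$, so that $S/\epsilon>h(p)/p$ near
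$p=1/2$. Finding the best constant is a natural next step. Another open
question is whether the entropy of each single message bit is bounded by a
multiple of its own error probability, since our derivation controls only
the joint entropy of all the bits.

\end{document}
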